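\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\indist}{\ \mathop{\longrightarrow}\limits_{\mathcal D}\ }
\newcommand{\infdd}{\ \mathop{\longrightarrow}\limits_{f.d.d.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newenvironment{proof}[1][Proof]{\par\noindent{\em #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Functional Convergence of Demimartingales\\ with Stationary Increments}
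\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Demimartingales generalize both martingales and partial sums of centered associated random variables. Newman (1984) conjectured that a demimartingale with stationary, ergodic, square integrable increments satisfies the central limit theorem as soon as the covariances of the increments are summable. We prove this conjecture, in its functional form and with no additional assumption. Without ergodicity the limit is a mixture of Wiener processes. In the ergodic case we also show that Newman's conditions hold if, and only if, $\liminf_n \bE|S_n|/\sqrt n<+\infty$. The proof uses a decomposition into monotone parts similar to the one used by Balan, Jakubowski and Louhichi for linear processes. As a complement we obtain the invariance principle under second moments for linearly quadrant dependent sequences of either sign.
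\end{abstract}

\section{Introduction and announcement of results}

Let $\{X_k\}_{k\in\Z}$ be a strictly stationary sequence of integrable random variables, and set $S_0=0$, $S_n=X_1+\ldots+X_n$. The sequence $\{S_n\}$ is called a {\em demimartingale} if
\begin{equation}\label{demi}
\bE\big[X_{n+1}\,f(S_1,\ldots,S_n)\big]\geq 0,\quad n\geq 1,
\end{equation}
for every bounded Borel function $f$ which is nondecreasing in each coordinate. By truncation, (\ref{demi}) extends to unbounded nondecreasing $f$ whenever the product is integrable. Taking $f=\pm1$ we see that $\bE X_0=0$.

The notion is due to Newman and Wright \cite{NW82} and joins two classical families. If $\{S_n\}$ is a {\em martingale}, then (\ref{demi}) is an equality. If the $X_k$ are centered and {\em associated} \cite{EPW67}, i.e. any two nondecreasing functions of them are nonnegatively correlated, then (\ref{demi}) is one of the defining inequalities. Doob's maximal and upcrossing inequalities remain true for demimartingales \cite{NW82}, and a large literature on further inequalities is surveyed in \cite{PR12}.

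Suppose that $\bE X_0^2<+\infty$. Then
\[
\gamma(k)=\bE[X_0X_k]=\bE[X_{k+1}S_1]\geq0,\quad k\geq1,
\]
and the natural assumption on the dependence is
\begin{equation}\label{sigma}
\sigma^2=\bE X_0^2+2\sum_{k=1}^{\infty}\gamma(k)<+\infty .
\end{equation}
It gives
\begin{equation}\label{var}
\bE S_n^2\leq\sigma^2n\qquad\text{and}\qquad \bE S_n^2/n\to\sigma^2 .
\end{equation}
Consider the processes
\[
W_n(t)=\frac{S_{[nt]}}{\sqrt n},\quad t\in[0,1],
\]
and let $W$ be a standard Wiener process. For both classical families it is known that
\begin{equation}\label{wip}
W_n\indist\sigma W
\end{equation}
on the Skorokhod space $\D([0,1])$. For martingales with ergodic increments this goes back to Billingsley \cite{Bil61}, \cite{Bil68} and Ibragimov \cite{Ibr63}. For associated sequences satisfying (\ref{sigma}) it is due to Newman \cite{New80} and Newman and Wright \cite{NW81}.

{\em Newman \cite{New84} conjectured that the normal limit persists for every demimartingale whose increments are stationary, ergodic and satisfy (\ref{sigma}).} The problem is recorded as open in Chapter 2 of \cite{PR12}, already for the one-dimensional convergence of $S_n/\sqrt n$. The closest result known to us is by Hadjikyriakou \cite{Had17}. She obtained a normal approximation for the smaller class of {\em strong} demimartingales by comparison with sums of independent variables, and pointed out that it leaves the conjecture open. We are not aware of a later solution.

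Each of the two classical methods meets an obstacle. Inequality (\ref{demi}) is linear in the future, so it does not make distant blocks asymptotically independent. It is also restricted to monotone $f$, so it does not make conditional expectations given the past small. Example \ref{example} shows that both properties can fail for the same sequence.

In the present paper we prove the conjecture in the functional form (\ref{wip}).

Our argument has a parallel in the way Balan, Jakubowski and Louhichi \cite{BJL} handle linear processes with coefficients of both signs. They write the partial sums as a difference $T^+-T^-$ of two processes with nonnegative coefficients and place the hypothesis on the {\em sum} $T^++T^-$. Positivity passes the hypothesis on to each term, and linearity gives the conclusion for the difference. We apply a similar scheme to the test function. A Lipschitz function of the partial sums is a difference $F^+-F^-$ of nondecreasing functions whose sum is {\em linear}, and linear functions are controlled by (\ref{sigma}). For covariances of associated variables such a splitting was already used by Newman \cite{New80}, \cite{New84}.

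The point is that this one estimate is enough. It removes the first order term in a Taylor expansion with a gap. The second order term needs no decorrelation, because the ergodic theorem takes care of it. Expansions of this type were used under projective conditions by Dedecker and Rio \cite{DR00}, and the identification of the limit by an equation for characteristic functions goes back to Ros\'en \cite{Ros67}.

In Section \ref{secfdd} we prove the finite dimensional convergence. Ergodicity is not required there, and the limit is $\sqrt\eta\,W$ with a shift invariant random variable $\eta$. Section \ref{secfc} adds tightness and contains the main result, Theorem \ref{ThMain}.

Section \ref{seccond} discusses the assumptions. For ergodic increments, assumed only to be integrable, we show that finiteness of the variance together with (\ref{sigma}) is equivalent to
\[
\liminf_{n\to\infty}\frac{\bE|S_n|}{\sqrt n}<+\infty .
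\]

Section \ref{seccomp} deals with the reversed inequality in (\ref{demi}), with linear processes, and with the linearly quadrant dependent sequences of \cite{New84}. For the latter we prove (\ref{wip}) under second moments. Two auxiliary facts on general stationary sequences are proved in the Appendix.\\[2mm]

{\bf Conventions and notations.} We say that $\{X_k\}$ satisfies {\em Newman's conditions} if it is strictly stationary and square integrable, and (\ref{demi}) and (\ref{sigma}) hold. Ergodicity is always mentioned separately. A one-sided stationary sequence has a two-sided extension, so we may take $\{X_k\}$ to be the coordinate process on $\R^{\Z}$. The shift is denoted by $T$ and its invariant $\sigma$-field by $\cI$. The Wiener process $W$ is independent of $\{X_k\}$, and $\D([0,1])$ carries the $J_1$ topology. We write
\[
M_n=\max_{k\leq n}|S_k|,\qquad u(m)=\sum_{k\geq m}|\gamma(k)|,
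\]
and
\begin{equation}\label{etam}
\eta_m=\bE[X_0^2\,|\,\cI]+2\sum_{k=1}^m\bE[X_0X_k\,|\,\cI].
\end{equation}

\section{Convergence of finite dimensional distributions}\label{secfdd}

We first state the result of this section and the consequence which answers Newman's question.

\begin{thm}\label{Th1}
Let $\{X_k\}$ satisfy Newman's conditions. Then $\eta_m$ converges in $L^1$ to a random variable $\eta\geq0$ with $\bE\eta=\sigma^2$. For all $t_1,\ldots,t_r\in(0,1]$, $\theta_1,\ldots,\theta_r\in\R$ and every integrable $H$,
\begin{equation}\label{stable}
\bE\Big[H\exp\Big(i\sum_{l=1}^r\theta_lW_n(t_l)\Big)\Big]\to
\bE\Big[H\exp\Big(-\frac\eta2\sum_{l,l'=1}^r\theta_l\theta_{l'}\,(t_l\wedge t_{l'})\Big)\Big].
\end{equation}
\end{thm}

\begin{cor}\label{CorCLT}
Under Newman's conditions
\[
W_n(t)\infdd\sqrt\eta\,W(t),
\]
and the sequence $\{S_n^2/n\}$ is uniformly integrable. If $\{X_k\}$ is ergodic, then $\eta=\sigma^2$. In particular, $S_n/\sqrt n$ then converges in law to $\mathcal N(0,\sigma^2)$.
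\end{cor}

\begin{proof}[Proof of Corollary \ref{CorCLT}]
Take $H=1$ in (\ref{stable}). The nonnegative variables $S_n^2/n$ converge in law to $\eta W(1)^2$, and by (\ref{var}) their means converge to $\sigma^2=\bE[\eta W(1)^2]$. Hence they are uniformly integrable. In the ergodic case $\eta$ is constant, being $\cI$-measurable.
\end{proof}

\noindent{\em Proof of Theorem \ref{Th1}.}\ Apart from (\ref{var}), the demimartingale property enters only through the following lemma. Write $S(p,j]=X_{p+1}+\ldots+X_j$.

\begin{lem}\label{Lsplit}
Let $p\leq j_1,\ldots,j_d<k$ be integers, where the $j_l$ need not be distinct. Let $F:\R^d\to\C$ satisfy $|F(x)-F(y)|\leq\sum_lL_l|x_l-y_l|$. Then
\begin{equation}\label{split}
\Big|\bE\big[X_k\,F\big(S(p,j_1],\ldots,S(p,j_d]\big)\big]\Big|
\leq\sum_{l=1}^dL_l\sum_{j=p+1}^{j_l}|\gamma(k-j)|.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Lsplit}]
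By stationarity we may take $p=0$. Multiply $F$ by a constant of modulus one so that the expectation becomes real, and then pass to the real part. This reduces the proof to real $F$. Put
\[
\Lambda(x)=\sum_lL_lx_l,\qquad F^{+}=\frac{\Lambda+F}2,\qquad F^{-}=\frac{\Lambda-F}2 .
\]
The functions $F^\pm$ are nondecreasing in each coordinate and grow at most linearly. Moreover,
\[
F=F^+-F^-,\qquad \Lambda=F^++F^-.
\]
By (\ref{demi}), and because $\bE X_k=0$, both numbers $e^\pm=\bE[X_kF^\pm(S_{j_1},\ldots,S_{j_d})]$ are nonnegative. Therefore
\[
|e^+-e^-|\leq e^++e^-=\sum_lL_l\,\bE[X_kS_{j_l}],
\]
which is (\ref{split}).
\end{proof}

Fix the numbers $t_l$ and $\theta_l$, and set
\[
a(s)=\sum_{l=1}^r\theta_l\one(s\leq t_l),\qquad\Theta=\sum_{l=1}^r|\theta_l|.
\]
Then $|a|\leq\Theta$ and $\int_0^1a^2(s)\,ds=\sum_{l,l'}\theta_l\theta_{l'}(t_l\wedge t_{l'})$. For $0\leq k\leq n$ define
\begin{equation}\label{defV}
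V_{n,k}=\frac1{\sqrt n}\sum_{j=1}^ka(j/n)X_j=\frac1{\sqrt n}\sum_{l=1}^r\theta_lS_{k\wedge[nt_l]},
\end{equation}
and let
\[
\zeta_n(t)=\exp\big(iV_{n,[nt]}\big),\quad t\in[0,1].
\]
The left-hand side of (\ref{stable}) is $\bE[H\zeta_n(1)]$. By (\ref{var}),
\begin{equation}\label{equi}
\|\zeta_n(t)-\zeta_n(s)\|_2\leq\Theta\sigma\sqrt{|t-s|+1/n}.
\end{equation}
We now show that $\zeta_n$ almost solves a linear integral equation.

\begin{lem}\label{Leq}
Fix $m\geq1$ and $t\in(0,1]$, and put
\[
R_n=\zeta_n(t)-1+\frac{\eta_m}2\int_0^ta^2(s)\zeta_n(s)\,ds .
\]
Then for every bounded complex random variable $H$
\begin{equation}\label{almost}
\limsup_{n\to\infty}\big|\bE[HR_n]\big|\leq\Theta^2\,t\,u(m+1)\,\|H\|_\infty .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Leq}]
All $|R_n|$ are dominated by the integrable variable $2+\Theta^2|\eta_m|$. Every bounded $H$ is an almost sure limit of Lipschitz functions of finitely many coordinates which are bounded by $\|H\|_\infty$. So it suffices to treat
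\[
H=h(X_{-p+1},\ldots,X_p),
\]
where $p\geq1$, $h$ is Lipschitz and $|h|\leq1$, and to prove (\ref{almost}) with $1$ in place of $\|H\|_\infty$.

Proposition \ref{PropTaylor} of the Appendix, applied to $\varphi(v)=e^{iv}$, gives
\begin{equation}\label{first}
\bE[HR_n]=\frac i{\sqrt n}\sum_{k=m+1}^{[nt]}a(k/n)\,\bE\big[X_kHe^{iV_{n,k-m-1}}\big]+o(1).
\end{equation}
The terms with $k\leq p$ contribute $O(n^{-1/2})$. For $k>p\vee m$ consider the partial sums started at $-p$:
\[
y_j=S(-p,j],\quad -p<j\leq p,\qquad
z_l=S\big(-p,(k-m-1)\wedge[nt_l]\big],\quad 1\leq l\leq r .
\]
With $y_{-p}=0$ we have, by (\ref{defV}),
\[
He^{iV_{n,k-m-1}}=h\big((y_j-y_{j-1})_{-p<j\leq p}\big)\,
\exp\Big(\frac i{\sqrt n}\sum_{l=1}^r\theta_l(z_l-y_0)\Big).
\]
As a function of $(y,z)$ this expression has Lipschitz constant at most $|\theta_l|/\sqrt n$ in $z_l$. In each $y_j$ it has Lipschitz constant at most $C$, where $C$ does not depend on $n$ or $k$. Each sum $z_l$ ends at least $m+1$ steps before $k$. Hence Lemma \ref{Lsplit} yields
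\[
\big|\bE\big[X_kHe^{iV_{n,k-m-1}}\big]\big|\leq\frac{\Theta\,u(m+1)}{\sqrt n}+2pC\sum_{j=-p+1}^p|\gamma(k-j)|.
\]
The last term, summed over all $k>p$, gives at most $4p^2Cu(1)$. Inserting this into (\ref{first}) we obtain
\[
\big|\bE[HR_n]\big|\leq\Theta^2\,t\,u(m+1)+o(1),
\]
as required.
\end{proof}

We return to the theorem. The unit ball of $L^2$ is weakly sequentially compact. By the diagonal method, every subsequence has a further subsequence along which $\zeta_n(t)$ converges weakly in $L^2$ for all rational $t$. By (\ref{equi}) it then converges weakly for all $t\in[0,1]$. The limit $\zeta(t)$ satisfies
\[
|\zeta(t)|\leq1,\qquad\zeta(0)=1,\qquad\|\zeta(t)-\zeta(s)\|_2\leq\Theta\sigma\sqrt{|t-s|}.
\]
In particular, the integrals of $\zeta$ below exist as Riemann integrals in $L^2$. Since $|\zeta_n(t)|=1$, along our subsequence
\begin{equation}\label{weakstar}
\bE[G\zeta_n(t)]\to\bE[G\zeta(t)]\quad\text{for every integrable }G.
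\end{equation}
Use (\ref{weakstar}) with $G=H$ and $G=H\eta_m$, together with Fubini's theorem and dominated convergence, to pass to the limit in (\ref{almost}). Taking the supremum over $\|H\|_\infty\leq1$ we get
\begin{equation}\label{limeq}
\Big\|\zeta(t)-1+\frac{\eta_m}2\int_0^ta^2(s)\zeta(s)\,ds\Big\|_1\leq\Theta^2\,t\,u(m+1),
\quad m\geq1,\ t\in[0,1].
\end{equation}

Consider first the special case $r=1$, $\theta_1=t_1=1$, in which $a\equiv1$. Comparing (\ref{limeq}) for $m$ and $m'$ we find
\[
\Big\|(\eta_m-\eta_{m'})\,\frac1t\int_0^t\zeta(s)\,ds\Big\|_1\leq2u(m+1)+2u(m'+1).
\]
As $t\to0$, the average $t^{-1}\int_0^t\zeta(s)\,ds$ stays bounded by $1$ and tends to $1$ in $L^2$. Therefore
\[
\|\eta_m-\eta_{m'}\|_1\leq2u(m+1)+2u(m'+1).
\]
So $\eta_m$ converges in $L^1$ to an $\cI$-measurable $\eta$, and $\bE\eta=\lim_m\bE\eta_m=\sigma^2$.

Now let $a$ be general again. Letting $m\to\infty$ in (\ref{limeq}) we obtain, for every $t$,
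\[
\zeta(t)=1-\frac\eta2\int_0^ta^2(s)\zeta(s)\,ds\quad\text{a.s.}
\]
The same equation is satisfied by
\[
\zeta^*(t)=\exp\Big(-\frac\eta2\int_0^ta^2(s)\,ds\Big).
\]
For $c>0$ the function $\Delta(t)=\bE\big[|\zeta(t)-\zeta^*(t)|\,\one(|\eta|\leq c)\big]$ is continuous and
\[
\Delta(t)\leq\frac{c\,\Theta^2}2\int_0^t\Delta(s)\,ds .
\]
By Gronwall's lemma $\Delta\equiv0$. Since $c$ is arbitrary, $\zeta(t)=\zeta^*(t)$ a.s. Applied to $a\equiv1$, the bound $|\zeta(1)|\leq1$ shows that $\eta\geq0$. Finally, the limit does not depend on the subsequence, so (\ref{weakstar}) holds along the whole sequence. For $t=1$ this is (\ref{stable}).\hfill$\Box$

\begin{rem}
No rate for $u(m)\to0$ was needed. The gap $m$ stays fixed while $n\to\infty$, and it tends to infinity only in the limiting relation (\ref{limeq}).
\end{rem}

\section{Functional convergence}\label{secfc}

\subsection{A maximal inequality}

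The next proposition is a form of Doob's inequality for demimartingales, due to Newman and Wright \cite{NW82}. We include the short proof.

\begin{prop}\label{PropDoob}
If (\ref{demi}) holds, then for every $c\geq0$
\begin{equation}\label{doob}
\bE\big(M_n^2-4c^2\big)^+\leq4\,\bE\big[\big((|S_n|-c)^+\big)^2\big].
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda>0$ and $I_k=\one(\max_{j\leq k}S_j\geq2\lambda)$, so that $I_0=0$. Then
\[
S_nI_n=\sum_{k=1}^nS_k(I_k-I_{k-1})+\sum_{k=1}^nX_kI_{k-1}.
\]
The first sum is at least $2\lambda I_n$. The second has nonnegative mean by (\ref{demi}). Thus
\[
2\lambda\,\bE I_n\leq\bE[S_nI_n]\leq\lambda\,\bE I_n+\bE(S_n-\lambda)^+.
\]
Replacing $f(x)$ by $-f(-x)$ in (\ref{demi}) shows that $\{-S_n\}$ is a demimartingale too. Adding the two estimates gives
\[
\lambda\,\bP(M_n\geq2\lambda)\leq\bE(|S_n|-\lambda)^+.
\]
Multiply by $8$ and integrate over $\lambda\in(c,\infty)$ to get (\ref{doob}).
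\end{proof}

\subsection{Uniform integrability implies tightness}

The following standard criterion will be used twice.

\begin{prop}\label{PropTight}
Let $\{X_k\}$ be any strictly stationary sequence such that $\{M_n^2/n\}$ is uniformly integrable. Then for every $\ve>0$
\begin{equation}\label{modulus}
\lim_{\delta\to0}\limsup_{n\to\infty}\bP\Big(\sup_{|t-s|\leq\delta}|W_n(t)-W_n(s)|>\ve\Big)=0 .
\end{equation}
Consequently, convergence of the finite dimensional distributions of $W_n$ to those of a continuous process implies convergence in law on $\D([0,1])$.
\end{prop}

\begin{proof}
Let $\delta<1$, $n\geq1/\delta$ and $b=[n\delta]+1\leq2n\delta$. Cover $\{1,\ldots,n\}$ by at most $2/\delta$ consecutive blocks of length $b$. A sum of at most $b$ consecutive terms meets at most two blocks. Hence its modulus is at most three times the largest modulus of a sum over an initial segment of a block. By stationarity the probability in (\ref{modulus}) does not exceed
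\[
\frac2\delta\,\bP\Big(M_b>\frac{\ve\sqrt n}3\Big)\leq
\frac{36}{\ve^2}\,\sup_{j\geq1}\bE\Big[\frac{M_j^2}j\,\one\Big(\frac{M_j^2}j>\frac{\ve^2}{18\delta}\Big)\Big].
\]
The right-hand side tends to $0$ with $\delta$. The last assertion follows from Theorems 15.1 and 15.5 of \cite{Bil68}.
\end{proof}

\subsection{The main result}

\begin{thm}\label{ThMain}
Let $\{S_n\}$ be a demimartingale with strictly stationary, square integrable increments satisfying (\ref{sigma}). Then $\{M_n^2/n\}$ is uniformly integrable and
\[
W_n\indist\sqrt\eta\,W
\]
on $\D([0,1])$, where
\[
\eta=\bE[X_0^2\,|\,\cI]+2\sum_{k=1}^\infty\bE[X_0X_k\,|\,\cI]
\]
and the series converges in $L^1$. If the increments are ergodic, then
\[
W_n\indist\sigma W .
\]
\end{thm}

\begin{proof}
By Corollary \ref{CorCLT} the sequence $\{S_n^2/n\}$ is uniformly integrable. Inequality (\ref{doob}) with $c=K\sqrt n$ then shows that
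\[
\sup_n\bE\big(M_n^2/n-4K^2\big)^+\to0,\quad\text{as }K\to\infty .
\]
So $\{M_n^2/n\}$ is uniformly integrable. It remains to combine Proposition \ref{PropTight} with Theorem \ref{Th1} and Corollary \ref{CorCLT}.
\end{proof}

\begin{rem}
The convergence also holds under every probability $\bP'\ll\bP$, with $\eta$ distributed according to $\bP'$. Indeed, one can take $H=d\bP'/d\bP$ in (\ref{stable}), and (\ref{modulus}) passes to $\bP'$ by absolute continuity.
\end{rem}

\section{Discussion of the conditions}\label{seccond}

In the ergodic case Theorem \ref{ThMain} has a converse, in which not even the variance is assumed to exist.

\begin{thm}\label{ThConv}
Let $\{X_k\}$ be strictly stationary, ergodic and integrable, and let (\ref{demi}) hold. The following statements are equivalent.
\begin{description}
\item{\bf (i)} $\bE X_0^2<+\infty$ and $\sum_{k\geq1}\gamma(k)<+\infty$.
\item{\bf (ii)} $W_n$ converges in law to a constant multiple of $W$, and $\{M_n^2/n\}$ is uniformly integrable.
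\item{\bf (iii)} $\liminf_n\bE|S_n|/\sqrt n<+\infty$.
\end{description}
\end{thm}

\begin{proof}
By Theorem \ref{ThMain}, (i) implies (ii), and clearly (ii) implies (iii). Assume (iii). Choose $K>0$ such that $\bE|S_n|\leq K\sqrt n$ for infinitely many $n$. In the rest of the proof $n$ runs through these values.

Since $|S_{k+1}|\geq|S_k|+X_{k+1}\operatorname{sgn}S_k$, inequality (\ref{demi}) shows that $\bE|S_k|$ is nondecreasing in $k$. So the variables $V_{n,k}=S_k/\sqrt n$ satisfy $\bP(|V_{n,k}|\leq2K)\geq1/2$ for $k\leq n$. Take
\[
\varphi(v)=\sqrt{1+v^2}-1,\qquad\varphi''(v)=(1+v^2)^{-3/2}.
\]
This function is convex, its first three derivatives are bounded, and $0\leq\varphi(v)\leq|v|$. Hence
\begin{equation}\label{twobounds}
\bE\varphi(V_{n,n})\leq K,\qquad
\bE\varphi''(V_{n,k})\geq\kappa:=\tfrac12(1+4K^2)^{-3/2},\quad 0\leq k\leq n .
\end{equation}
As $\varphi'$ is bounded and nondecreasing, (\ref{demi}) also gives
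\begin{equation}\label{sign}
\bE\big[X_k\,\varphi'(V_{n,j})\big]\geq0,\quad0\leq j<k .
\end{equation}

We first show that the variance is finite. Fix $c>0$ and let $Q_k=X_k^2\one(|X_k|\leq c)$. Using convexity when $|X_k|>c$ and Taylor's formula otherwise, we get
\[
\varphi(V_{n,k})-\varphi(V_{n,k-1})\geq\frac{X_k}{\sqrt n}\,\varphi'(V_{n,k-1})
+\frac{Q_k}{2n}\,\varphi''(V_{n,k-1})-\frac{c^3\|\varphi'''\|_\infty}{n^{3/2}} .
\]
Sum over $k\leq n$ and take expectations. Lemma \ref{Lavg} of the Appendix applies to $\xi_{n,k}=\varphi''(V_{n,k-1})$, since
\[
\bE|\xi_{n,k+1}-\xi_{n,k}|\leq\|\varphi'''\|_\infty\,\bE|X_0|/\sqrt n .
\]
By ergodicity it allows us to replace $Q_k$ by $\bE Q_0$ at the cost of $o(1)$. With (\ref{twobounds}) and (\ref{sign}) we arrive at $K\geq\kappa\,\bE Q_0/2$. Letting $c\to\infty$ we obtain $\bE X_0^2\leq2K/\kappa$.

Now Proposition \ref{PropTaylor} is available, with $a\equiv1$ and $t=1$. By ergodicity $\eta_m$ is the nonnegative constant $\bE X_0^2+2\sum_{k=1}^m\gamma(k)$. Using (\ref{twobounds}) and (\ref{sign}) once more we find
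\[
K\geq\bE\varphi(V_{n,n})\geq\frac{\eta_m}2\int_0^1\bE\varphi''(V_{n,[ns]})\,ds-o(1)\geq\frac{\kappa\,\eta_m}2-o(1).
\]
Thus $\eta_m\leq2K/\kappa$ for all $m$, which is (i).
\end{proof}

\begin{rem}
It follows that for ergodic increments $\bE|S_n|/\sqrt n$ always has a limit. The limit is $\sigma\sqrt{2/\pi}$ under Newman's conditions and $+\infty$ otherwise. For results of this kind on independent variables and martingale differences see Esseen and Janson \cite{EJ85}.
\end{rem}

The next example shows that Newman's conditions imply neither asymptotic independence nor the usual projective conditions.

\begin{exa}\label{example}
{\rm Let $\{G_k\}$ be a centered stationary Gaussian sequence with unit variance and covariances
\[
\Big(\frac{\sin(\pi k/8)}{\pi k/8}\Big)^2,\quad k\neq0 .
\]
Its spectral density is supported by $[-\pi/4,\pi/4]$. Since the covariances are nonnegative, the sequence is associated \cite{Pit82}. Let $\{\ve_k\}$ be i.i.d. symmetric signs and let $U$ be uniform on $\{0,1\}$, the three objects being independent. Put
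\[
X_k=G_k+\ve_k\,\one(k+U\text{ is even}).
\]
Conditioning on $U$ and $\{\ve_k\}$ shows that $\bE[G_{n+1}f(S_1,\ldots,S_n)]\geq0$ for nondecreasing $f$. The second summand contributes $0$ to (\ref{demi}). So Newman's conditions hold. The sequence is ergodic, being a factor of the product of a mixing system and a rotation on two points.

Along even $k\to\infty$, the covariance $\Cov(\cos X_0,\cos X_k)$ tends to the variance of $\bE[\cos X_0\,|\,U]$, which is positive. So $\{X_k\}$ is not mixing. It is not associated either, for association would bound this covariance by $\gamma(k)\to0$.

Let $\cF_0=\sigma(X_k:k\leq0)$. The averages of $X_k^2$ over negative even $k$ determine $U$. Hence $\cF_0$ determines $G_k$ for all $k\leq0$ with $k+U$ odd. Trigonometric polynomials whose frequencies are nonpositive and of a given parity are dense in $C([-\pi/4,\pi/4])$, because $\lambda\mapsto e^{-2i\lambda}$ maps this interval one-to-one onto a proper arc of the circle. Thus all $G_k$ are $\cF_0$-measurable, up to null sets, and
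\[
\bE[S_n\,|\,\cF_0]=G_1+\ldots+G_n .
\]
The $L^1$ norm of this variable is of exact order $\sqrt n$. The criteria of Dedecker and Rio \cite{DR00} and of Maxwell and Woodroofe \cite{MW00} force it to be $o(\sqrt n)$, as does the conditional central limit theorem of \cite{DM02}.}
\end{exa}

\section{Some complements}\label{seccomp}

\subsection{The reversed inequality}

If (\ref{demi}) holds with $\leq$ in place of $\geq$, then $\{S_n\}$ is called an {\em $N$-demimartingale} (see \cite{PR12}). In this case no assumption on the covariances is needed.

\begin{prop}
Let $\{S_n\}$ be an $N$-demimartingale with strictly stationary, square integrable increments. Then the series in (\ref{sigma}) converges absolutely, and the conclusions of Theorem \ref{Th1} and Corollary \ref{CorCLT} hold.
\end{prop}

\begin{proof}
Now $\gamma(k)\leq0$ for $k\geq1$, and
\begin{equation}\label{negvar}
0\leq\frac{\bE S_n^2}n=\bE X_0^2-2\sum_{k=1}^{n-1}\Big(1-\frac kn\Big)|\gamma(k)|.
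\end{equation}
Hence $2u(1)\leq\bE X_0^2$, $\bE S_n^2\leq n\,\bE X_0^2$ and $\bE S_n^2/n\to\sigma^2$. In the proof of Lemma \ref{Lsplit} both numbers $e^\pm$ are now nonpositive. So $|e^+-e^-|\leq|e^++e^-|$ and (\ref{split}) remains true. The rest of Section \ref{secfdd} is unchanged, with $\|X_0\|_2$ in place of $\sigma$ in (\ref{equi}) and in the corresponding bound for $\zeta$.
\end{proof}

The proof of Proposition \ref{PropDoob} does not survive the change of sign, and we make no claim about functional convergence of $N$-demimartingales.

\subsection{Linear processes}

Theorem \ref{ThMain} extends to moving averages with summable coefficients of arbitrary sign.

\begin{cor}
Let $\{X_k\}$ satisfy Newman's conditions, let $\sum_j|c_j|<+\infty$, and put $Y_k=\sum_jc_jX_{k-j}$ and $A=\sum_jc_j$. Then
\[
\frac1{\sqrt n}\sum_{k=1}^{[nt]}Y_k\indist A\sqrt\eta\,W(t)
\]
on $\D([0,1])$.
\end{cor}

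\begin{proof}
The uniform distance between the left-hand side and $AW_n$ is at most $\sum_j|c_j|R_{n,j}$, where
\[
R_{n,j}=\frac1{\sqrt n}\max_{k\leq n}\Big|\sum_{l=1}^k(X_{l-j}-X_l)\Big|.
\]
By (\ref{doob}) with $c=0$ and by (\ref{var}), $\|R_{n,j}\|_2\leq4\sigma$. For fixed $j$,
\[
R_{n,j}\leq\frac{2|j|}{\sqrt n}\max_{|l|\leq n+|j|}|X_l|,
\]
and the right-hand side tends to $0$ in $L^2$, because the $X_l^2$ are identically distributed and integrable. By dominated convergence $\sum_j|c_j|\,\|R_{n,j}\|_2\to0$.
\end{proof}

\subsection{Linearly quadrant dependent sequences}

Two random variables $U,V$ are {\em positively quadrant dependent} if
\[
\bP(U>x,V>y)\geq\bP(U>x)\,\bP(V>y),\quad x,y\in\R .
\]
A family is {\em linearly positively quadrant dependent} (LPQD) if this holds for any two linear combinations with nonnegative coefficients over disjoint finite sets of indices. The reversed inequality defines LNQD families. Both properties are preserved when all variables change sign.

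We use two results of Newman \cite{New84}. First, if a centered, square integrable, strictly stationary sequence is LPQD and satisfies (\ref{sigma}), or is LNQD, then $S_n/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. Second, for square integrable LPQD or LNQD variables $U_1,\ldots,U_r$,
\begin{equation}\label{newmanineq}
\Big|\bE e^{i\sum_l\theta_lU_l}-\prod_l\bE e^{i\theta_lU_l}\Big|\leq\sum_{l\neq l'}|\theta_l\theta_{l'}\Cov(U_l,U_{l'})|.
\end{equation}

The functional versions known to us assume moments of order greater than two; see Birkel \cite{Bir93} and Zhang \cite{Zha00}. We remove this assumption. In the positive case the reason is the one behind the $M_1$-convergence results of \cite{LR11} and \cite{BJL}: positive dependence makes self-cancelling oscillations improbable. The dyadic estimate below follows the approach to $M_1$-oscillations of Avram and Taqqu \cite{AT89}.

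\begin{thm}\label{ThQD}
Let $\{X_k\}$ be strictly stationary, centered and square integrable. Suppose that it is either LPQD and satisfies (\ref{sigma}), or LNQD. Then $W_n\indist\sigma W$ on $\D([0,1])$.
\end{thm}

\begin{proof}
In both cases $u(1)<+\infty$; in the negative case this follows from (\ref{negvar}). Sums over two disjoint subintervals of $\{1,\ldots,n\}$ have covariance at most $\sum_k(k\wedge n)|\gamma(k)|=o(n)$ in modulus. So Newman's two results give $W_n(t)\infdd\sigma W(t)$. As in Corollary \ref{CorCLT}, the sequence $\{S_n^2/n\}$ is uniformly integrable.

By Proposition \ref{PropTight} it remains to prove uniform integrability of $\{M_n^2/n\}$. By monotonicity we may take $n=2^p$. By the symmetry $X\mapsto-X$ it is enough to treat $\max_{0\leq k\leq n}S_k$.

For $0\leq j\leq p$ split $\{1,\ldots,n\}$ into $2^j$ equal intervals, said to be of level $j$. For such an interval $I$, let $S_I$ be the sum over $I$, and let $M(I)$ be the largest sum over an initial segment of $I$, the empty segment included. If $j<p$ and $I',I''$ are the left and right halves of $I$, then
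\begin{equation}\label{rec}
M(I)=\max\big\{M(I'),\,S_{I'}+M(I'')\big\}.
\end{equation}
Put $v=\bE X_0^2+2u(1)$, so that $\bE S_I^2\leq v|I|$. Suppose that nonnegative variables $D_I$ satisfy
\begin{equation}\label{tail}
\bP(D_I>\lambda)\leq\big(v|I|/\lambda^2\big)^2,\quad\lambda>0 .
\end{equation}
Integration gives $\bE D_I^3\leq4(v|I|)^{3/2}$. Hence the maximum $D_j$ of $D_I$ over the intervals of level $j$ satisfies
\begin{equation}\label{three}
\|D_j\|_3\leq2\sqrt{vn}\;2^{-j/6}.
\end{equation}

{\em The positive case.} Let $D_I=|S_{I'}|\wedge|S_{I''}|$ if the two sums have opposite signs, and $D_I=0$ otherwise. This is the distance from $S_{I'}$ to the segment with endpoints $0$ and $S_I$, that is, the $M_1$-oscillation at the midpoint of $I$. Quadrant dependence gives
\[
\bP(D_I>\lambda)\leq\bP(S_{I'}>\lambda)\bP(S_{I''}<-\lambda)+\bP(S_{I'}<-\lambda)\bP(S_{I''}>\lambda),
\]
and (\ref{tail}) follows from Chebyshev's inequality. We have the identity
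\[
S_{I'}^++S_{I''}^+=S_I^++D_I .
\]
Together with (\ref{rec}) it shows, by downward induction on the level $j$ of $I$, that $M(I)\leq S_I^++\sum_{l=j}^{p-1}D_l$. In particular
\[
\max_{0\leq k\leq n}S_k\leq|S_n|+\sum_{j=0}^{p-1}D_j .
\]
By (\ref{three}) the last sum has $L^3$ norm $O(\sqrt n)$. This proves the required uniform integrability.

{\em The negative case.} Let $m_I=\max_{k\in I}X_k^+$ and
\[
D_I=S_{I'}^+\wedge S_{I''}^+,\qquad E_I=S_{I'}^+\wedge m_{I''}.
\]
Both families satisfy (\ref{tail}), since
\begin{align*}
\bP(D_I>\lambda)&\leq\bP(S_{I'}>\lambda)\,\bP(S_{I''}>\lambda),\\
\bP(E_I>\lambda)&\leq\bP(S_{I'}>\lambda)\sum_{k\in I''}\bP(X_k>\lambda).
\end{align*}
So (\ref{three}) holds for the maxima $D_j$ and $E_j$ over level $j$. From $S_I^+\leq(S_{I'}^+\vee S_{I''}^+)+D_I$ we get by induction $S_I^+\leq m_I+\sum_{l=j}^{p-1}D_l$ for $I$ of level $j$. Consequently
\[
S_{I'}^++m_{I''}=(S_{I'}^+\vee m_{I''})+E_I\leq m_I+E_j+\sum_{l=j+1}^{p-1}D_l .
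\]
A second induction, based on (\ref{rec}), now gives
\[
M(I)\leq m_I+\sum_{i=j}^{p-1}\Big(E_i+\sum_{l=i+1}^{p-1}D_l\Big).
\]
Therefore
\[
\max_{0\leq k\leq n}S_k\leq\max_{1\leq k\leq n}|X_k|+\sum_{j=0}^{p-1}(E_j+jD_j).
\]
The first term is $o(\sqrt n)$ in $L^2$, and the second has $L^3$ norm $O(\sqrt n)$. The theorem follows.
\end{proof}

\section{Appendix}

The two results below use stationarity only. The first is the ergodic theorem with slowly changing random weights. The weights may depend on the whole sequence.

\begin{lem}\label{Lavg}
Let $Q$ be integrable. Let $\xi_{n,k}$, $1\leq k\leq n$, be complex random variables with $|\xi_{n,k}|\leq C$ and
\[
\frac1n\sum_{k=1}^{n-1}\bE|\xi_{n,k+1}-\xi_{n,k}|\to0 .
\]
Then
\[
\frac1n\sum_{k=1}^n\xi_{n,k}\big(Q\circ T^k-\bE[Q\,|\,\cI]\big)\to0\quad\text{in }L^1 .
\]
\end{lem}

\begin{prop}\label{PropTaylor}
Let $\{X_k\}$ be strictly stationary and square integrable, and let $\eta_m$ be given by (\ref{etam}). Let $a$ be a real step function on $[0,1]$ with finitely many steps, and put $V_{n,k}=n^{-1/2}\sum_{j=1}^ka(j/n)X_j$. Let $\varphi:\R\to\C$ have bounded continuous derivatives of orders $1$, $2$ and $3$. Then for fixed $m\geq1$ and $t\in(0,1]$
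\[
\begin{split}
\varphi(V_{n,[nt]})-\varphi(0)={}&\frac1{\sqrt n}\sum_{k=m+1}^{[nt]}a(k/n)\,X_k\,\varphi'(V_{n,k-m-1})\\
&+\frac{\eta_m}2\int_0^ta^2(s)\,\varphi''(V_{n,[ns]})\,ds+\rho_n,
\end{split}
\]
where $\rho_n\to0$ in $L^1$.
\end{prop}

\begin{proof}[Proof of Lemma \ref{Lavg}]
We may assume that $\bE[Q\,|\,\cI]=0$. The functions $g-g\circ T$ with bounded $g$ are dense in the subspace of $L^1$ formed by such $Q$. Indeed, a bounded variable annihilating all these functions is invariant, so it annihilates the subspace, and the Hahn--Banach theorem applies.

The operators $Q\mapsto n^{-1}\sum_k\xi_{n,k}\,Q\circ T^k$ have norm at most $C$ on $L^1$. So it is enough to consider $Q=g-g\circ T$. In this case summation by parts gives
\[
\Big|\frac1n\sum_{k=1}^n\xi_{n,k}\,Q\circ T^k\Big|\leq
\frac{\|g\|_\infty}n\Big(2C+\sum_{k=1}^{n-1}|\xi_{n,k+1}-\xi_{n,k}|\Big),
\]
and the right-hand side tends to $0$ in $L^1$.
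\end{proof}

\begin{proof}[Proof of Proposition \ref{PropTaylor}]
By Taylor's formula,
\[
\big|\varphi(v+w)-\varphi(v)-\varphi'(v)w-\tfrac12\varphi''(v)w^2\big|\leq C_\varphi\,(w^2\wedge|w|^3).
\]
Use this for $w=x+y$ and for $w=y$, and subtract. With $z=|x|+|y|$ we obtain
\begin{equation}\label{taylor}
\big|\varphi(v+y+x)-\varphi(v+y)-\varphi'(v)x-\tfrac12\varphi''(v)(x^2+2xy)\big|\leq2C_\varphi\,(z^2\wedge z^3).
\end{equation}
For $m<k\leq[nt]$ we apply (\ref{taylor}) to
\[
v=V_{n,k-m-1},\qquad y=V_{n,k-1}-V_{n,k-m-1},\qquad x=V_{n,k}-V_{n,k-1}.
\]
Here $z\leq n^{-1/2}\,Y\circ T^k$, where $Y=\|a\|_\infty(|X_{-m}|+\ldots+|X_0|)$ is square integrable. So the sum over $k$ of the right-hand sides of (\ref{taylor}) has mean at most
\[
2C_\varphi\,\bE\big[Y^2\wedge(Y^3/\sqrt n)\big]\to0 .
\]

Put $Q=X_0^2+2X_0(X_{-1}+\ldots+X_{-m})$, so that $\bE[Q\,|\,\cI]=\eta_m$. If $a$ is constant on $[(k-m)/n,k/n]$, then
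\[
x^2+2xy=\frac1n\,a^2(k/n)\,Q\circ T^k .
\]
The number of remaining $k$ is bounded uniformly in $n$, and for each of them both sides are $O(1/n)$ in $L^1$. Also $\varphi(V_{n,m})-\varphi(0)\to0$ in $L^1$. Summing over $k$ we see that
\[
\varphi(V_{n,[nt]})-\varphi(0)-\frac1{\sqrt n}\sum_{k=m+1}^{[nt]}a(k/n)X_k\,\varphi'(V_{n,k-m-1})
-\frac1{2n}\sum_{k=1}^n\xi_{n,k}\,Q\circ T^k
\]
tends to $0$ in $L^1$, where $\xi_{n,k}=a^2(k/n)\varphi''(V_{n,k-m-1})$ for $m<k\leq[nt]$, and $\xi_{n,k}=0$ for the other $k$.

The variables $\xi_{n,k}$ are uniformly bounded. Since $\varphi''$ is Lipschitz, $\bE|\xi_{n,k+1}-\xi_{n,k}|=O(n^{-1/2})$ uniformly in $k$, apart from a bounded number of indices. By Lemma \ref{Lavg} we may replace $Q\circ T^k$ by $\eta_m$. For the same reasons the difference
\[
\frac1n\sum_{k=1}^n\xi_{n,k}-\int_0^ta^2(s)\,\varphi''(V_{n,[ns]})\,ds
\]
is uniformly bounded and is $O(n^{-1/2})$ in $L^1$. Its product with the integrable variable $\eta_m$ therefore tends to $0$ in $L^1$, which finishes the proof.
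\end{proof}

\end{document}
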